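\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\Stone}{\mathsf{Stone}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\Sk}{\mathfrak{S}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\K}{\mathsf{K}}

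\title{Semi-primal varieties between two Boolean powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurz, Poiger and Teheux proved that the Boolean skeleton functor of a variety generated by a semi-primal bounded lattice expansion has Boolean power functors as its left and right adjoints, and that such a chain of adjunctions characterizes semi-primality. We give a short proof of both directions from the definitions, using neither duality nor the structure theory of semi-primal varieties. The proof shows that the fullness and faithfulness hypotheses in their characterization can be omitted. The topological description of the adjoints and the Keimel--Werner duality are obtained as consequences.
\end{abstract}

\maketitle

\section{Introduction}

A finite algebra is \emph{primal} if all operations on its universe are given by terms \cite{Foster53}, and \emph{semi-primal} if this holds for the operations which preserve subalgebras \cite{FP}. By a theorem of Hu \cite{Hu}, a primal algebra generates a variety equivalent to the category $\BA$ of Boolean algebras. Kurz, Poiger and Teheux \cite{KPT} found what remains of this equivalence for the variety $\cA$ generated by a semi-primal algebra $\bL$ with a bounded lattice reduct. Their main result is that the Boolean skeleton functor $\Sk\colon\cA\to\BA$ lies in a chain
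\[
\Pow_\E\dashv\Sk\dashv\Pow_\bL ,
\]
where $\Pow_\bL$ and $\Pow_\E$ take Boolean powers of $\bL$ and of its smallest subalgebra $\E$. Conversely, if $\Pow_\bL$ is full and some faithful functor can stand in the middle of this chain, then $\bL$ is semi-primal \cite[Theorems 4.11 and 4.19]{KPT}. The adjunctions have since been applied to many-valued coalgebraic logic \cite{KPT2}, and an analogue for positive MV-algebras appears in \cite{Poiger}.

The proof in \cite{KPT} is the only proof of the full result known to us. It obtains the adjoints from the Keimel--Werner duality \cite{KW}. To recognize them as Boolean powers, it treats finite algebras using the structure theory of \cite{FP} and a lemma of Maruyama \cite{Maruyama}, and passes to infinite ones by $\mathsf{Ind}$-completions and a criterion for finitary functors \cite{AMSW}. For the converse, it classifies the subalgebras of $\bL^2$ and applies a theorem of Baker and Pixley \cite{BP}.

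Our proof needs none of these tools. Both directions concern the characteristic functions $T_\ell$ of the elements $\ell\in L$. If these are terms, then every member of $\cA$ lies between $\E[\B]$ and $\bL[\B]$, where $\B$ is its skeleton, and the $T_\ell$ read off the coordinates of an element of $\bL[\B]$. Homomorphisms must therefore act coordinatewise, and this gives both adjunctions at once (Theorem~\ref{thm:chain}). In the other direction, the counit of the left-hand adjunction, taken at the free algebra on one generator, produces terms for the $T_\ell$. This works for an arbitrary functor in the middle of the chain, so neither fullness nor faithfulness has to be assumed (Theorem~\ref{thm:char}).

Several ingredients are not new. The description of semi-primality by the $T_\ell$ goes back to Foster \cite{Foster67}. The embedding into $\bL[\B]$ is that of \cite[Proposition 4.8]{KPT}, where it is proved using $\cA=\mathbb{ISP}(\bL)$; we derive it from identities alone. For the primal case see \cite{Foster53,BLPS}. The idea of recovering an algebra from Boolean coordinates is Moisil's determination principle, which underlies the classical adjunction between \L ukasiewicz--Moisil algebras and Boolean algebras \cite{BFGR}. The representations of \L ukasiewicz--Moisil algebras in \cite{DL} and of $\mathsf{MV}_n$-algebras in \cite{DNL} are close precedents for our Proposition~\ref{prop:rep}. What we add is the direct route from the embedding to the whole chain, and the argument for the converse.

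Section~\ref{sec:prelim} contains the definitions and two elementary facts. The main result is proved in Section~\ref{sec:chain}, together with the subalgebra adjunctions of \cite{KPT}. In Section~\ref{sec:top}, which is the only place where Stone duality is used, we identify the topological duals of all these functors and recover the Keimel--Werner duality. Section~\ref{sec:end} closes with an example and a question.

\section{Semi-primal algebras and their Boolean powers}\label{sec:prelim}

Since we also want to prove a converse, semi-primality is not part of our standing hypothesis.

\begin{assumption}\label{ass}
\textbf{$\bL$ is a finite algebra with a bounded lattice reduct $(L,\wedge,\vee,0,1)$ in which $0\neq1$.}
\end{assumption}

The condition $0\ne 1$ is implicit in \cite{KPT}. We write $\cA=\mathbb{HSP}(\bL)$ for the variety of all algebras satisfying the identities of $\bL$, and $\E$ for the smallest subalgebra of $\bL$. The elements of $\E$ are the values of closed terms. Two closed terms which agree in $\bL$ agree throughout $\cA$, so $\E$ is the initial object of $\cA$.

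\subsection{Semi-primality and characteristic functions}

\begin{definition}
The algebra $\bL$ is \emph{semi-primal} if an operation $f\colon L^n\to L$, $n\geq1$, is term-definable whenever $f(a)$ lies in the subalgebra generated by $a_1,\dots,a_n$ for every $a\in L^n$.
\end{definition}

For $\ell\in L$, let $T_\ell\colon L\to L$ send $\ell$ to $1$ and all other elements to $0$. The following criterion (see \cite{Foster67} and \cite[Proposition 2.8]{KPT}) is proved by the usual interpolation formula.

\begin{proposition}\label{prop:T}
$\bL$ is semi-primal if and only if every $T_\ell$ is term-definable.
\end{proposition}

\begin{proof}
The condition is necessary because $0$ and $1$ belong to every subalgebra. Conversely, let $f$ be as in the definition. For each $a\in L^n$ choose a term $t_a$ with $t_a(a)=f(a)$. Then
\[
f(x)=\bigvee_{a\in L^n}\big(t_a(x)\wedge T_{a_1}(x_1)\wedge\dots\wedge T_{a_n}(x_n)\big).\qedhere
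\]
\end{proof}

When $\bL$ is semi-primal, $T_\ell$ also denotes a term defining this function, which can then be evaluated in any member of $\cA$.

\subsection{Boolean powers}

\begin{definition}[\cite{Foster53,Burris}]
Let $\B$ be a Boolean algebra. The \emph{Boolean power} $\bL[\B]$ consists of the maps $\xi\colon L\to B$ with $\xi(\ell)\wedge\xi(m)=0$ for $\ell\neq m$ and $\bigvee_\ell\xi(\ell)=1$. A $k$-ary operation symbol $o$ is interpreted by
\begin{equation}\label{eq:power}
o(\xi_1,\dots,\xi_k)(\ell)=\bigvee_{o(\ell_1,\dots,\ell_k)=\ell}\ \bigwedge_{i=1}^k\xi_i(\ell_i).
\end{equation}
For $\bS\leq\bL$, the maps vanishing outside $S$ form the subalgebra $\bS[\B]$. A Boolean homomorphism $\varphi\colon\B\to\B'$ induces the homomorphism
\[
\varphi_*\colon\bL[\B]\to\bL[\B'],\qquad \xi\mapsto\varphi\circ\xi,
\]
which maps $\bS[\B]$ into $\bS[\B']$. The resulting functor $\B\mapsto\bS[\B]$ is denoted by $\Pow_\bS$.
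\end{definition}

We identify $b\in B$ with the element of $\bL[\B]$ whose value is $b$ at $1$, is $\neg b$ at $0$, and is $0$ elsewhere. Thus $B\subseteq\E[\B]$, and $\varphi_*$ extends $\varphi$.

\begin{remark}\label{rem:fibres}
Suppose that $\B$ is an algebra of subsets of a set $X$. An element $\xi\in\bS[\B]$ is then the family of fibres $\xi(\ell)=g^{-1}(\ell)$ of a map $g\colon X\to S$, and \eqref{eq:power} computes the fibres of the pointwise operation. So $\bS[\B]$ is the algebra of all maps $X\to S$ with fibres in $B$, and $U\in B$ is identified with its characteristic function $\chi_U$. In particular $\bS[\two^n]\cong\bS^n$. \hfill$\blacksquare$
\end{remark}

\begin{lemma}\label{lem:power}
Let $\B$ be a Boolean algebra.
\begin{enumerate}[(i)]
\item $\bL[\B]$ belongs to $\cA$ and contains $\B$ as a bounded sublattice.
\item The subalgebra of $\bL[\B]$ generated by $B$ is $\E[\B]$.
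\item If $\bL$ is semi-primal, then $T_\ell(\xi)=\xi(\ell)$ for all $\xi\in\bL[\B]$ and $\ell\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any finitely many elements of $\bL[\B]$ lie in $\bL[\B_0]$, where $\B_0\leq\B$ is the finite subalgebra generated by their values. We may therefore assume that $\B$ is the power set of a finite set $X$, so that $\bL[\B]=\bL^X$ and $\E[\B]=\E^X$. Now (i) is clear, (ii) holds because $g=\bigvee_{e\in E}(e\wedge\chi_{g^{-1}(e)})$ for $g\in E^X$ and each $e$ is given by a closed term, and (iii) says that $T_\ell\circ g=\chi_{g^{-1}(\ell)}$.
\end{proof}

\section{The chain of adjunctions}\label{sec:chain}

In the first two subsections we assume that $\bL$ is semi-primal and construct the chain. In the third we prove the converse.

\subsection{Algebras over a Boolean algebra}

The \emph{Boolean skeleton} \cite{Maruyama,KPT} of $\A\in\cA$ is
\[
\Sk(\A)=\{a\in A\mid T_1(a)=a\},
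\]
with the bounded lattice operations of $\A$ and with $T_0$ as complement. The identity $T_1(T_\ell(x))\approx T_\ell(x)$ shows that $\Sk(\A)$ contains every $T_\ell(a)$ and is the image of $T_1$. It is closed under its operations and is a Boolean algebra: written for elements $T_1(x),T_1(y),T_1(z)$, these assertions are identities, and they hold in $\bL$ because $\Sk(\bL)=\two$. Homomorphisms restrict to skeletons, so we have a functor $\Sk\colon\cA\to\BA$.

\begin{definition}
An \emph{algebra over} $\B\in\BA$ is a subalgebra of $\bL[\B]$ which contains $B$.
\end{definition}

By Lemma~\ref{lem:power}(ii), these are the algebras $\A$ with
\[
\E[\B]\leq\A\leq\bL[\B].
\]
Each of them has $\Sk(\A)=\B$. Indeed, Lemma~\ref{lem:power}(iii) shows that $T_1$ takes its values in $B$, and that $T_1(b)=b$ and $T_0(b)=\neg b$ for $b\in B$. In particular, $\Sk\Pow_\bS$ is the identity functor of $\BA$ for every $\bS\leq\bL$.

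\begin{proposition}\label{prop:rep}\leavevmode
\begin{enumerate}[(i)]
\item Every $\A\in\cA$ is isomorphic to an algebra over $\Sk(\A)$.
\item Let $\A$ and $\A'$ be algebras over $\B$ and $\B'$. Then $f\mapsto\Sk f$ is a bijection
\[
\cA(\A,\A')\longrightarrow\{\varphi\in\BA(\B,\B')\mid\varphi_*(A)\subseteq A'\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $c(x,y)=\bigvee_\ell\big(T_\ell(x)\wedge T_\ell(y)\big)$. In $\bL$ this is $1$ if $x=y$ and $0$ otherwise. The following identities hold in $\bL$, and hence in $\A$:
\begin{gather}
T_\ell(x)\wedge T_m(x)\approx0\quad(\ell\neq m),\qquad\bigvee_\ell T_\ell(x)\approx1,\label{eq:part}\\
T_\ell(o(x_1,\dots,x_k))\approx\bigvee_{o(\ell_1,\dots,\ell_k)=\ell}\ \bigwedge_{i=1}^kT_{\ell_i}(x_i),\label{eq:hom}\\
x\wedge c(x,y)\approx y\wedge c(x,y).\label{eq:inj}
\end{gather}
Define $\eta(a)(\ell)=T_\ell(a)$. By \eqref{eq:part} and \eqref{eq:hom}, $\eta$ is a homomorphism $\A\to\bL[\Sk(\A)]$. If $\eta(a)=\eta(a')$, then $c(a,a')=\bigvee_\ell T_\ell(a)=1$, so $a=a'$ by \eqref{eq:inj}. For $b\in\Sk(\A)$, the element $\eta(b)$ has value $b$ at $1$ and $\neg b$ at $0$, so $\eta(b)=b$. Thus $\eta$ is an embedding whose image contains $\Sk(\A)$.

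(ii) Let $f\colon\A\to\A'$ be a homomorphism and $\varphi=\Sk f$. By Lemma~\ref{lem:power}(iii),
\[
f(\xi)(\ell)=T_\ell(f(\xi))=f(T_\ell(\xi))=\varphi(\xi(\ell))
\]
for all $\xi\in A$ and $\ell\in L$. So $f$ is the restriction of $\varphi_*$. Conversely, if $\varphi_*(A)\subseteq A'$, then $\varphi_*$ restricts to a homomorphism $\A\to\A'$ which extends $\varphi$.
\end{proof}

\subsection{The adjoints of the Boolean skeleton}

The condition $\varphi_*(A)\subseteq A'$ is automatic if $\A$ is as small as possible or if $\A'$ is as large as possible. These two cases are the two adjunctions.

\begin{theorem}\label{thm:chain}
If $\bL$ is semi-primal, then
\[
\Pow_\E\dashv\Sk\dashv\Pow_\bL .
\]
Moreover, $\Sk$ is faithful and $\Pow_\bS$ is fully faithful for every $\bS\leq\bL$.
\end{theorem}

\begin{proof}
Since $\Sk\Pow_\E$ and $\Sk\Pow_\bL$ are the identity, applying $\Sk$ gives maps
\[
\cA(\E[\B],\A)\to\BA(\B,\Sk(\A)),\qquad
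\cA(\A,\bL[\B])\to\BA(\Sk(\A),\B),
\]
natural in $\A$ and $\B$. To show that they are bijective we may assume, by Proposition~\ref{prop:rep}(i), that $\A$ is an algebra over some $\B'$. We then apply Proposition~\ref{prop:rep}(ii), noting that all homomorphisms $\varphi\colon\B\to\B'$ and $\psi\colon\B'\to\B$ satisfy
\[
\varphi_*(\E[\B])\subseteq\E[\B']\subseteq A,\qquad\psi_*(A)\subseteq\bL[\B].
\]
The same proposition shows that $\Sk$ is faithful and, as $\varphi_*(\bS[\B])\subseteq\bS[\B']$ for all $\varphi$, that $\Pow_\bS$ is fully faithful.
\end{proof}

If $\bL$ is primal, then $\E=\bL$, so $\bL[\B]$ is the only algebra over $\B$ and $\Pow_\bL$ is an equivalence. This is Hu's theorem.

We record two further results of \cite{KPT} (Theorem 4.16 and the algebraic half of Proposition 4.21) which can be read off in the same way. They are not needed for the converse. For $\bS\leq\bL$, let $\K_\bS(\A)$ be the quotient of $\Sk(\A)$ by the ideal generated by all $T_\ell(a)$ with $a\in A$ and $\ell\notin S$. Homomorphisms preserve these generators, so $\K_\bS$ is a functor $\cA\to\BA$. Note that $\K_\bL=\Sk$.

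\begin{corollary}\label{cor:sub}
For every $\bS\leq\bL$ we have $\K_\bS\dashv\Pow_\bS$. In particular,
\[
\K_\E\dashv\Pow_\E\dashv\Sk\dashv\Pow_\bL .
\]
Furthermore, the quotient $\mathsf{Q}_\bS$ by the identity $\bigvee_{s\in S}T_s(x)\approx1$ is left adjoint to the inclusion $\mathbb{HSP}(\bS)\hookrightarrow\cA$, and $\K_\bS\cong\Sk\mathsf{Q}_\bS$.
\end{corollary}

\begin{proof}
Let $\A$ be an algebra over $\B'$ and let $\psi\in\BA(\B',\B)$. By Lemma~\ref{lem:power}(iii), $\psi_*(A)\subseteq\bS[\B]$ holds exactly when $\psi(T_\ell(a))=0$ for all $a\in A$ and $\ell\notin S$, that is, when $\psi$ factors through $\K_\bS(\A)$. As before, this gives a natural bijection $\cA(\A,\bS[\B])\cong\BA(\K_\bS(\A),\B)$.

The stated identity holds in $\bS$. If it holds in $\A\in\cA$, then $\eta$ embeds $\A$ in $\bS[\Sk(\A)]$, which lies in $\mathbb{HSP}(\bS)$ by Lemma~\ref{lem:power}(i) applied to $\bS$. So the identity defines $\mathbb{HSP}(\bS)$ within $\cA$, and $\mathsf{Q}_\bS$ is the reflection onto this subvariety. As $\bS$ is semi-primal by Proposition~\ref{prop:T}, Theorem~\ref{thm:chain} applies to it. Hence $\Sk\mathsf{Q}_\bS$ is also left adjoint to $\Pow_\bS$.
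\end{proof}

\begin{corollary}\label{cor:topological}
The functor $\Sk$ is essentially topological: up to equivalence, it is a faithful functor for which every structured source has an initial lift.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:rep}, $\cA$ is equivalent to the category of pairs $(\B,\A)$ with $\A$ over $\B$, whose morphisms are the Boolean homomorphisms $\varphi$ with $\varphi_*(A)\subseteq A'$. Here $\Sk$ becomes the first projection. Given pairs $(\B_i,\A_i)$ and homomorphisms $\varphi_i\colon\B\to\B_i$, put
\[
A=\{\xi\in\bL[\B]\mid\varphi_i\circ\xi\in A_i\text{ for all }i\}.
\]
This is an algebra over $\B$. It is the initial lift, since for any pair $(\B',\A')$ and any $\psi\colon\B'\to\B$ we have $\psi_*(A')\subseteq A$ if and only if $(\varphi_i\psi)_*(A')\subseteq A_i$ for all $i$.
\end{proof}

\subsection{Recovering semi-primality from the adjunctions}

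We return to an arbitrary algebra $\bL$ satisfying Assumption~\ref{ass}.

\begin{theorem}\label{thm:char}
$\bL$ is semi-primal if and only if there is a functor $\s\colon\cA\to\BA$ with
\[
\Pow_\E\dashv\s\dashv\Pow_\bL .
\]
In this case $\s\cong\Sk$, so $\s$ is faithful and essentially topological, and $\Pow_\bL$ is full.
\end{theorem}

\begin{proof}
By the previous subsection and uniqueness of adjoints, it remains to show that the existence of $\s$ implies semi-primality.

First, $\s(\bL)$ has two elements. As a left adjoint, $\s$ preserves initial objects, so $\s(\E)\cong\two$. As a right adjoint it preserves products, so $\s(\E^2)\cong\two^2$. Now $\two^2$ is the free Boolean algebra on one generator, $\Pow_\E(\two^2)\cong\E^2$ and $\Pow_\bL(\two)\cong\bL$. The two adjunctions therefore give
\[
|\s(\bL)|=|\BA(\two^2,\s(\bL))|=|\cA(\E^2,\bL)|=|\BA(\s(\E^2),\two)|=2 .
\]

Let $\F\leq\bL^L$ be the algebra of unary term functions of $\bL$, and let $\pi_m\colon\F\to\bL$ be evaluation at $m\in L$. The $\pi_m$ are pairwise distinct, since $F$ contains the identity map. A homomorphism $h$ into $\bL\cong\Pow_\bL(\two)$ is determined by its transpose, hence by $\s h$. So the Boolean homomorphisms $\s\pi_m\colon\s(\F)\to\s(\bL)\cong\two$ are pairwise distinct as well.

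Fix $\ell\in L$. For each $m\neq\ell$ pick $b_m\in\s(\F)$ on which $\s\pi_\ell$ and $\s\pi_m$ differ. Taking the complement if necessary, we may assume $\s\pi_\ell(b_m)=1$. The meet $b$ of these elements satisfies $\s\pi_\ell(b)=1$ and $\s\pi_m(b)=0$ for all $m\neq\ell$.

Let $\varepsilon\colon\Pow_\E\s\Rightarrow\mathsf{id}_{\cA}$ be the counit. Regard $b$ as an element of $\E[\s(\F)]$ and put $t=\varepsilon_\F(b)\in F$. Since $\varepsilon$ is natural and $\varepsilon_\bL$ preserves $0$ and $1$,
\[
t(m)=\pi_m(\varepsilon_\F(b))=\varepsilon_\bL(\s\pi_m(b))=
\begin{cases}1&\text{if }m=\ell,\\0&\text{if }m\neq\ell.\end{cases}
\]
Thus $T_\ell=t$ is a term function, and $\bL$ is semi-primal by Proposition~\ref{prop:T}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:char} contains both \cite[Theorem 4.19]{KPT} and \cite[Corollary 4.22]{KPT}. Our count of $\s(\bL)$ adapts the standard argument that one outer functor of an adjoint triple is fully faithful if the other is. Homomorphisms out of $\E^2$ are also counted in \cite{KPT}, for a different purpose. For their relation to central elements see \cite{Zuluaga}. \hfill$\blacksquare$
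\end{remark}

\section{The topological side}\label{sec:top}

In \cite{KPT} the adjoints are also identified with the duals of certain functors between categories of spaces. We now prove these identifications, and then the duality to which they refer. Throughout this section $\bL$ is semi-primal.

We use Stone duality \cite{Johnstone}: the functor $\Sigma=\BA(-,\two)$ and the functor $\Pi$ of clopen subsets form a dual equivalence between $\BA$ and the category $\Stone$ of zero-dimensional compact Hausdorff spaces.

\begin{definition}[{\cite[Section 3]{KPT}}]
An object of $\Stone_\bL$ is a Stone space $X$ together with a subalgebra $v(x)\leq\bL$ for each $x\in X$, such that
\[
\mathsf{C}^\bS(X,v)=\{x\in X\mid v(x)\leq\bS\}
\]
is closed for all $\bS\leq\bL$. A morphism $(X,v)\to(Y,w)$ is a continuous map $p$ with $w(p(x))\leq v(x)$ for all $x$. We let $\Sigma_\bL(\A)$ be the closed subspace $\cA(\A,\bL)$ of $L^A$, with $v(h)=h(\A)$. We let $\Pi_\bL(X,v)$ be the algebra of continuous maps $g\colon X\to L$ with $g(x)\in v(x)$ for all $x$. Here $L$ is discrete, and both functors act on morphisms by composition.
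\end{definition}

Restriction of morphisms makes $\mathsf{C}^\bS$ a functor $\Stone_\bL\to\Stone$. In the other direction, $\mathsf{V}^\bS$ equips a Stone space with the constant map $v(x)=\bS$. The functors called $\mathsf{V}^\top$, $\mathsf{U}$, $\mathsf{V}^\bot$ and $\mathsf{C}$ in \cite{KPT} are $\mathsf{V}^\bL$, $\mathsf{C}^\bL$, $\mathsf{V}^\E$ and $\mathsf{C}^\E$. The case $\bS=\bL$ of the next result therefore supplies the remaining assertion of \cite[Theorem 4.11]{KPT}.

\begin{proposition}\label{prop:duals}
For every $\bS\leq\bL$ there are natural isomorphisms
\[
\Pow_\bS\cong\Pi_\bL\mathsf{V}^\bS\Sigma\qquad\text{and}\qquad\K_\bS\cong\Pi\,\mathsf{C}^\bS\Sigma_\bL .
\]
\end{proposition}

\begin{proof}
Identify $\B$ with the algebra of clopen subsets of $\Sigma(\B)$. By Remark~\ref{rem:fibres}, $\bS[\B]$ is the algebra of continuous maps $\Sigma(\B)\to S$, which is $\Pi_\bL\mathsf{V}^\bS\Sigma(\B)$. A Boolean homomorphism $\varphi$ acts by taking preimages under $\Sigma\varphi$, so $\varphi_*$ becomes $g\mapsto g\circ\Sigma\varphi$. This gives the first isomorphism.

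Corollary~\ref{cor:sub} with $\B=\two$ gives a natural bijection from $\Sigma\K_\bS(\A)$ to $\cA(\A,\bS)=\mathsf{C}^\bS\Sigma_\bL(\A)$. If it sends $u$ to $h$, then $h(a)=\ell$ is equivalent to $h(T_\ell(a))=1$, and hence to $u$ taking the value $1$ on the class of $T_\ell(a)$. So it is a continuous bijection of compact Hausdorff spaces, and thus a homeomorphism. Applying $\Pi$ gives the second isomorphism.
\end{proof}

The duality itself now takes only the familiar patching argument (compare \cite{KW,CD}).

\begin{corollary}[\cite{KW,CD}]
$\Sigma_\bL$ and $\Pi_\bL$ form a dual equivalence between $\cA$ and $\Stone_\bL$.
\end{corollary}

\begin{proof}
Let $X$ be a Stone space. An algebra $\A$ over $\Pi(X)$ is an algebra of continuous maps $X\to L$ containing $\chi_U$ for every clopen $U$. Put $v_\A(x)=\{a(x)\mid a\in A\}$. By the preceding proof with $\bS=\bL$, sending $x$ to evaluation at $x$ is an isomorphism $(X,v_\A)\cong\Sigma_\bL(\A)$. Every member of $\cA$ is isomorphic to such an $\A$, and every $\Pi_\bL(X,v)$ is one. So the natural evaluation maps $\mathsf{id}\Rightarrow\Pi_\bL\Sigma_\bL$ and $\mathsf{id}\Rightarrow\Sigma_\bL\Pi_\bL$ are isomorphisms once we have shown the following two statements.

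\emph{Every $\A$ over $\Pi(X)$ equals $\Pi_\bL(X,v_\A)$.} One inclusion is clear. Let $g\in\Pi_\bL(X,v_\A)$. Each point has a clopen neighbourhood on which $g$ agrees with a member of $A$. By compactness, $X$ is covered by finitely many clopen sets $U_i$ with $g=a_i$ on $U_i$ and $a_i\in A$. Hence $g=\bigvee_i(a_i\wedge\chi_{U_i})\in A$.

\emph{If $\A=\Pi_\bL(X,v)$, then $v_\A=v$.} Clearly $v_\A(x)\leq v(x)$. Let $\ell\in v(x)$. The set $\{y\mid\ell\notin v(y)\}$ is the finite union of the closed sets $\mathsf{C}^\bS(X,v)$ with $\ell\notin S$, so it misses some clopen neighbourhood $U$ of $x$. The map with value $\ell$ on $U$ and $0$ elsewhere belongs to $A$, whence $\ell\in v_\A(x)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

By Theorem~\ref{thm:char}, semi-primality of a bounded lattice expansion means exactly that one functor is both right adjoint to $\Pow_\E$ and left adjoint to $\Pow_\bL$. It is not enough for the two adjoints to exist separately. If $\bL$ is the two-element bounded lattice, then $\Pow_\E=\Pow_\bL$ is the inclusion of $\BA$ into bounded distributive lattices. Its left adjoint is the Boolean envelope and its right adjoint takes the complemented elements. Nevertheless $\bL$ is not semi-primal, since $T_0$ is not monotone.

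In the proof of Theorem~\ref{thm:char}, the terms $T_\ell$ were constructed using only the constants $0$ and $1$. The lattice operations of $\bL$ were needed only for the interpolation in Proposition~\ref{prop:T}.

\begin{question}
Which finite algebras $\bL$ with two distinct constants, not necessarily lattice-based, admit a chain $\Pow_\E\dashv\s\dashv\Pow_\bL$?
\end{question}

\end{document}
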